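\documentclass[11pt,a4paper]{amsart}
\usepackage[text={16cm,24.5cm}]{geometry}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\SetOf}[2]{\{#1 \mid #2\}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Generators of Alcoved Polytopes in All Types}
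\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  An alcoved polytope is a polytope defined by inequalities whose
  normal vectors belong to a root system.  In type $\rA_n$ these are
  the polytropes, and by a theorem of Joswig and Kulas each of them is
  generated by $n+1$ points.  We determine the optimal number of
  generators for every irreducible root system.  It equals
  $4\lfloor n^2/4\rfloor$ in the types $\rB_n$, $\rC_n$, $\rD_n$, and
  it equals $36$, $54$, $100$, $216$ in the types $\rF_4$, $\rE_6$,
  $\rE_7$, $\rE_8$.  This answers two questions of Werner and Yu.  In
  particular, the Coxeter number is an upper bound only in type A and
  in rank two.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{JoswigKulas} Joswig and Kulas studied \emph{polytropes}, the
convex cells from which the tropical polytopes of Develin and
Sturmfels \cite{DevelinSturmfels} are built.  Their main theorem says
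that a polytrope of dimension $d$ has only $d+1$ tropical vertices,
although it may have as many as $\binom{2d}{d}$ ordinary ones.
Polytropes are cut out by inequalities $x_i-x_j\le c_{ij}$, and so they
are the type A case of the \emph{alcoved polytopes} which Lam and
Postnikov \cite{LamPostnikov1,LamPostnikov2} attach to any root
system~$\Phi$.  A set of points \emph{generates} the smallest alcoved
polytope containing it.  The tropical vertices of a polytrope generate
it in this sense.

Here we extend the bound of Joswig and Kulas to all root systems, with
the best possible value in each case.  Let $g(\Phi)$ be the least
number such that every alcoved polytope for $\Phi$ is generated by
that many points.  We show that
\begin{gather*}
  g(\rB_n)=g(\rC_n)=g(\rD_n)=4\lfloor n^2/4\rfloor ,\\
  g(\rF_4)=36 ,\qquad g(\rE_6)=54 ,\qquad g(\rE_7)=100 ,\qquad g(\rE_8)=216 .
\end{gather*}
No symmetry or genericity is assumed, and none of the proofs relies on
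a computer.

The problem is due to Werner and Yu \cite{WernerYu}, who introduced
generating sets as a substitute for tropical vertices outside type A.
They observed that $g(\Phi)$ is at least the Coxeter number $h$, with
equality in type A and in rank two.  Their main theorem states that $h$
points suffice if the polytope is invariant under the Weyl group and
$\Phi\ne\rF_4$.  They also gave examples showing $g(\rF_4)\ge24$ and
$g(\rD_4)\ge8$.  They asked for a bound on the number of generators for
each root system \cite[Question~3.3]{WernerYu}, and they asked in which
types the bound $h$ remains valid without symmetry
\cite[\S4]{WernerYu}.  We are not aware of any later progress on these
two questions, and our result settles both.  It turns out that the
symmetric case is far from typical: in the types B, C, and D the
Coxeter number is linear in the rank, whereas $g(\Phi)$ is quadratic.

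We proceed as follows.  After fixing the notation we state the main
result and translate it into a covering problem for simplicial fans.
Next we construct the extremal polytopes; in the exceptional types
these are products of the pyropes from \cite{JoswigKulas}.  The upper
bound for the classical types comes from covering a weighted complete
graph by stars.  For the exceptional types we find large matchings in
the graphs of the fans.  One case in type $\rE_7$ needs an arithmetic
argument, which occupies the last section.

\section{Alcoved polytopes}

Throughout, $\Phi$ is an irreducible reduced crystallographic root
system spanning a Euclidean space $V$ of dimension $n$, and
$h=|\Phi|/n$ is its Coxeter number.  Our reference for root systems is
Bourbaki \cite{Bourbaki}.  In the types A, D, and E all roots have
squared length~$2$.

A \emph{$\Phi$-alcoved polytope} is a non-empty set of the form
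\begin{equation}\label{eq:P}
  P=\SetOf{x\in V}{\ip{\alpha}{x}\le c_\alpha \text{ for all } \alpha\in\Phi}
\end{equation}
with real numbers $c_\alpha$.  It need not be full-dimensional.  We
always take $c_\alpha$ to be the maximum of $\ip{\alpha}{\cdot}$
on~$P$.  A finite set $X\subseteq P$ \emph{generates} $P$ if each
$\Phi$-alcoved polytope containing $X$ contains $P$.  Equivalently,
each root attains its maximum over $P$ at some point of $X$; see
\cite[Lemma~3.2]{WernerYu}.

We call a set of roots \emph{compatible} (with respect to $P$) if all
its elements attain their maxima at a common point of $P$.  This point
can be chosen to be a vertex.  Hence the least size $g(P)$ of a
generating set is the least number of compatible sets which cover
$\Phi$, and $g(\Phi)$ is the maximum of $g(P)$ over all~$P$.  The
following observation is from the proof of
\cite[Proposition~3.5]{WernerYu}.

\begin{lemma}\label{lem:plane}
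  If $n=2$ then any two roots which are consecutive in the cyclic
  order are compatible.
\end{lemma}

\begin{proof}
  The normal cones at the vertices of $P$ cover the plane, and each
  of them is positively spanned by roots.  So a normal cone containing
  a vector strictly between the two roots contains both.
\end{proof}

\section{The number of generators}

\begin{theorem}\label{thm:main}
  Each $\Phi$-alcoved polytope is generated by at most as many of its
  vertices as listed in the last row of Table~\ref{tab:main}.  For
  each $\Phi$ there is a $\Phi$-alcoved polytope which cannot be
  generated by fewer points.
\end{theorem}

\begin{table}[hbt]
  \caption{The Coxeter number and the optimal number of generators.}
  \centering
  \begin{tabular}{@{}lcccccccc@{}}
    \toprule
    $\Phi$ & $\rA_n$ & $\rB_n,\rC_n$ ($n\ge2$) & $\rD_n$ ($n\ge4$) & $\rG_2$ & $\rF_4$ & $\rE_6$ & $\rE_7$ & $\rE_8$\\
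    \midrule
    $|\Phi|$ & $n(n+1)$ & $2n^2$ & $2n(n-1)$ & 12 & 48 & 72 & 126 & 240\\
    $h$ & $n+1$ & $2n$ & $2n-2$ & 6 & 12 & 12 & 18 & 30\\
    $g(\Phi)$ & $n+1$ & $4\lfloor n^2/4\rfloor$ & $4\lfloor n^2/4\rfloor$ & 6 & 36 & 54 & 100 & 216\\
    \bottomrule
  \end{tabular}
  \label{tab:main}
\end{table}

\begin{corollary}
  All $\Phi$-alcoved polytopes are generated by $h$ points if and only
  if $\Phi$ is of type~$\rA$ or of rank two.
\end{corollary}

The entries for type A and for rank two are known.  The upper bound in
type A follows from the theorem of Joswig and Kulas, whose $n+1$ points
even generate the polytope tropically.  The upper bound in rank two
follows from Lemma~\ref{lem:plane}, and $g(\Phi)\ge h$ is
\cite[Remark~3.4]{WernerYu}.  The remaining lower bounds are
Propositions~\ref{prop:lower-classical} and~\ref{prop:lower-exceptional}.
The remaining upper bounds are Propositions~\ref{prop:classical},
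\ref{prop:F4}, and~\ref{prop:E}.

\begin{remark}
  For a reducible root system an alcoved polytope is a product, and a
  set generates it if and only if its projections generate the
  factors.  So the optimal number is the maximum of the values for the
  irreducible components.
\end{remark}

In the exceptional types it is convenient to perturb the polytope.  A
\emph{root fan} is a complete simplicial fan in $V$ whose rays are
precisely the $|\Phi|$ rays through the roots.  Two distinct roots are
\emph{adjacent} if they span a cone of the fan.  This defines the
\emph{graph} $\Gamma$ of the fan.  We write $\nu(\Gamma)$ for the
maximal size of a matching in~$\Gamma$.

\begin{lemma}\label{lem:fan}
  For each $\Phi$-alcoved polytope $P$ there is a root fan such that
  the generators of each cone are compatible.  In particular, its
  graph satisfies $g(P)\le|\Phi|-\nu(\Gamma)$.
\end{lemma}

\begin{proof}
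  For $\varepsilon>0$ replace $c_\alpha$ in \eqref{eq:P} by
  $c_\alpha+\varepsilon|\alpha|$.  If $x\in P$ maximizes $\alpha$ then
  $x+\varepsilon\alpha/|\alpha|$ satisfies the new inequality for
  $\alpha$ with equality and all others strictly.  So the new polytope
  is full-dimensional, and each root defines a facet.  A sufficiently
  small generic perturbation of the right hand sides preserves this
  and makes the polytope simple.  Its normal fan is then a root fan.
  There are only finitely many root fans, and hence one of them occurs
  for a sequence of right hand sides converging to $(c_\alpha)$.  The
  vertices corresponding to a fixed maximal cone converge to a point
  of $P$ which maximizes all generators of that cone.  Finally, the
  edges of a maximum matching and the unmatched roots cover $\Phi$ by
  $|\Phi|-\nu(\Gamma)$ compatible sets.
\end{proof}

Since each root spans a ray of the fan, \emph{a cone of a root fan
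contains no roots other than its generators}.  The sum of two roots
with negative scalar product is a root or zero.  Consequently,
\emph{adjacent roots have a non-negative scalar product}.  These two
facts will be used frequently, together with the next one.

\begin{lemma}\label{lem:exit}
  Let $\gamma$ and $\delta\ne\pm\gamma$ be non-adjacent roots in a
  root fan.  Then there are a number $t>0$ and a cone $\tau$, all of
  whose generators are adjacent to $\gamma$, such that $\delta+t\gamma$
  lies in the relative interior of $\tau$.  In particular,
  $\gamma\notin\tau$.
\end{lemma}

\begin{proof}
  The cones with generator $\gamma$ cover a neighborhood of $\gamma$.
  Hence one of them contains $\delta+t'\gamma$ for some large $t'$.
  Subtracting a multiple of $\gamma$ we obtain a vector
  $\delta+t\gamma$ which is a non-negative combination of the other
  generators.  If $t\le0$ then the cone would contain $\delta$, and
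  $\delta$ would be adjacent to~$\gamma$.
\end{proof}

\section{Extremal examples}

In each case we exhibit a polytope for which the required number of
roots are pairwise incompatible.  All these polytopes can be described
with integral right hand sides, so they are also alcoved in the more
restrictive sense of \cite{LamPostnikov2}.

\subsection{The classical types}

For $m\ge1$ let
\begin{equation*}
  O_m:=\SetOf{x\in\RR^m}{|x_i|\le1 \text{ for all } i, \text{ and } |x_i|+|x_j|\le1 \text{ for } i\ne j} .
\end{equation*}

\begin{proposition}\label{prop:lower-classical}
  In the types $\rB_n$, $\rC_n$, and $\rD_n$ we have
  $g(\Phi)\ge4\lfloor n^2/4\rfloor$.
\end{proposition}

\begin{proof}
  Let $m=\lfloor n/2\rfloor$ and $P=O_m\times O_{n-m}$.  This polytope
  is alcoved for $\rB_n$ and $\rC_n$.  For $n\ge4$ the inequalities
  $|x_i|\le1$ are redundant, and $P$ is alcoved for $\rD_n$, too.  The
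  vector $\pm e_i$ attains its maximum over $O_m$ only at the point
  $\pm e_i$.  Therefore each of the $4m(n-m)$ roots $\pm e_i\pm e_j$
  with $i\le m<j$ is its own unique maximizer in~$P$.
\end{proof}

\begin{example}
  The product $O_2\times O_2$ is a $4$-cube.  As a $\rD_4$-alcoved
  polytope it needs all of its $16$ vertices as generators.
\end{example}

\subsection{Products of pyropes}

Realize $\rA_d$ in the hyperplane of $\RR^{d+1}$ where the coordinates
sum to zero.  The inequalities $x_j-x_k\le1$ define the \emph{pyrope}
$\Pi_d$ of \cite{JoswigKulas}.  For a non-empty proper subset $J$ of
the $d+1$ indices let
\begin{equation*}
  \omega_J:=\frac1{d+1}\sum_{j\in J,\ k\notin J}(e_j-e_k)
\end{equation*}
be the orthogonal projection of $\sum_{j\in J}e_j$ to the hyperplane.
Its squared length is $|J|(d+1-|J|)/(d+1)$.  These are precisely the
non-zero vectors whose scalar products with all roots lie in
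$\{0,\pm1\}$.  The formula shows that $\omega_J$ attains its maximum
over $\Pi_d$ only at the point~$\omega_J$.

The exceptional root systems contain the following subsystems $\Psi$ of
full rank; see Borel and de Siebenthal \cite{BorelSiebenthal}:
\begin{equation*}
  \rA_2+\tilde\rA_2\subset\rF_4 ,\qquad 3\rA_2\subset\rE_6 ,\qquad
  2\rA_3+\rA_1\subset\rE_7 ,\qquad 4\rA_2\subset\rE_8 .
\end{equation*}
Here $\tilde\rA_2$ consists of short roots.  The complements
$\Phi\setminus\Psi$ have $36$, $54$, $100$, and $216$ elements,
respectively.

\begin{proposition}\label{prop:lower-exceptional}
  In these four cases the roots in $\Phi\setminus\Psi$ are pairwise
  incompatible with respect to
  $P=\SetOf{x\in V}{\ip{\beta}{x}\le1\text{ for all }\beta\in\Psi}$.
\end{proposition}

\begin{proof}
  The polytope $P$ is a product of (scaled) pyropes, one for each
  component of $\Psi$, and we decompose each root accordingly.  Let
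  $\gamma,\delta\in\Phi\setminus\Psi$ be compatible.

  In type E each component of $\gamma$ or $\delta$ is zero or of the
  form $\omega_J$.  So $\gamma$ and $\delta$ agree in each factor in
  which both are non-zero.  A non-zero component in a factor $\rA_2$
  has squared length $2/3$.  Thus in $\rE_6$ and $\rE_8$ both roots
  have exactly three non-zero components.  They share at least two of
  them, which gives $\ip\gamma\delta\ge4/3$.  In $\rE_7$ the squared
  lengths of the components are $(\frac34,\frac34,\frac12)$ or
  $(1,1,0)$, and hence $\ip\gamma\delta\ge3/2$.  As distinct roots have
  scalar product at most one, we conclude that $\gamma=\delta$.

  In $\rF_4$ let the roots have squared lengths $2$ and $1$.  The
  scalar products of $\gamma$ with the long roots of $\Psi$ lie in
  $\{0,\pm1\}$.  Those with the short roots of $\Psi$ lie in
  $\{0,\pm1\}$ if $\gamma$ is long and in $\{0,\pm\frac12\}$ if
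  $\gamma$ is short.  Comparing lengths we find
  $\gamma=(\omega_J,\sqrt2\,\omega_K)$ in the first case and
  $\gamma=(\omega_J,\omega_K/\sqrt2)$ in the second.  The same holds
  for $\delta$, with the same sets $J$ and $K$.  If $\gamma\ne\delta$
  then $\ip\gamma\delta=4/3$, which is impossible.
\end{proof}

\section{Covering a complete graph by stars}

The root systems $\rB_n$ and $\rC_n$ have the same directions, and they
contain $\rD_n$.  Hence $g(\rD_n)\le g(\rB_n)=g(\rC_n)$, and it suffices
to consider a $\rB_n$-alcoved polytope $P\subset\RR^n$ with $n\ge2$.

Let $I=\{\pm1,\dots,\pm n\}$, and write $e_{-a}=-e_a$ and $x_{-a}=-x_a$.
The roots are the vectors $e_a$ and $e_a+e_b$ with $a,b\in I$ and
$b\ne\pm a$.  For arbitrary $a,b\in I$ we set
\begin{equation*}
  M_a:=\max_{x\in P}x_a ,\qquad c(a,b):=\max_{x\in P}\,(x_a+x_b) ,\qquad
  w(a,b):=M_a+M_b-c(a,b)\ \ge\ 0 .
\end{equation*}
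Fourier--Motzkin elimination turns inequalities of the form
$x_a+x_b\le c$ into inequalities of the same form.  Therefore each
coordinate projection of $P$ is again alcoved of type B, and it is
described by those inequalities $x_a+x_b\le c(a,b)$ which involve only
the remaining coordinates.  This is well known in program analysis,
where such polytopes are called octagons; see Min\'e \cite{Mine}.

We view $w$ as a weight function on the edges of the complete graph
on~$I$.  Two edges $ka$ and $kb$ form a \emph{corner} at $k$.  This
corner is \emph{good} if
\begin{equation*}
  w(a,b)\le w(k,a)+w(k,b) ,
\end{equation*}
and \emph{bad} otherwise.  The edge opposite to a bad corner is
strictly heavier than the other two, so \emph{each triangle has at most
one bad corner}.  The \emph{star} $k[J]$ with \emph{center} $k$
consists of the edges $ka$ for $a\in J\subseteq I\setminus\{k\}$.  It is
\emph{good} if all its corners are good.  We abbreviate $k[\{a,b\}]$ to
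$k[ab]$, and so on.

\begin{lemma}\label{lem:star}
  If $k[J]$ is good then some point of $P$ simultaneously maximizes
  $x_k$ and all the sums $x_k+x_a$ for $a\in J$.  Moreover, each corner
  containing an edge $\{k,-k\}$ is good.
\end{lemma}

\begin{proof}
  Let $F$ be the face of $P$ where $x_k=M_k$, and let
  $\mu_a:=c(k,a)-M_k$.  Then $\mu_a$ is the maximum of $x_a$ on $F$.
  This is trivial for $a=\pm k$, and otherwise it follows from
  Lemma~\ref{lem:plane}, applied to the projection to the coordinates
  $x_k$ and $x_a$.  The corner formed by $ka$ and $kb$ is good if and
  only if
  \begin{equation}\label{eq:mu}
    \mu_a+\mu_b\le c(a,b) .
  \end{equation}
  This inequality holds if $a=\pm k$, since $x_k$ is constant on $F$.
  The second claim follows.

  If $k[J]$ is good then \eqref{eq:mu} holds for all
  $a,b\in J':=J\cup\{k\}$, the case $a=b$ being trivial.  If both $a$
  and $-a$ lie in $J'$ then $0\le\mu_a+\mu_{-a}\le c(a,-a)=0$.  Hence we
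  may define $y_a:=\mu_a$ and $y_{-a}:=-\mu_a$ for $a\in J'$.  Given
  $a,b\in J'$, choose $x\in F$ with $x_a=\mu_a$.  As $x_b\le\mu_b$ we
  obtain
  \begin{equation*}
    y_{\pm a}+y_{-b}\le x_{\pm a}+x_{-b}\le c(\pm a,-b) .
  \end{equation*}
  Together with \eqref{eq:mu} this shows that $y$ lies in the
  corresponding coordinate projection of $P$.  Any preimage of $y$ in
  $P$ is a point as desired.
\end{proof}

So we have to cover the edges of the complete graph by few good stars,
in such a way that each vertex occurs as a center.  We remove one edge
with both its endpoints at a time, as in the proof of the clique
covering theorem of Erd\H{o}s, Goodman, and P\'osa
\cite{ErdosGoodmanPosa}.  Let $\pi_1$ be an edge of minimal weight, let
$\pi_2$ be an edge of minimal weight disjoint from $\pi_1$, and so on.
This partitions $I$ into pairs $\pi_1,\dots,\pi_n$.  Let
$C_{ij}=C_{ji}$ be the set of the four edges between $\pi_i$
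and~$\pi_j$.

Let $i<j$, and write $\pi_i=\{a,b\}$ and $\pi_j=\{k,l\}$.  By the choice
of $\pi_i$ the stars $k[ab]$ and $l[ab]$ are good, and they cover
$C_{ij}$.  All these stars, together with the $n$ single edges $\pi_i$,
form the \emph{standard cover}.  It has $2\binom n2+n=n^2$ members.  We
call $\{i,j\}$ \emph{absorbing} if $k[abl]$ or $l[abk]$ is good.  We
call $\{i,j\}$ \emph{rigid} if there is a $4$-cycle through the edges
$\pi_i$ and $\pi_j$ whose four corners are bad.  In that case the other
eight corners on $\pi_i\cup\pi_j$ are good.  The edges of the cycle are
then called \emph{short}, and its two diagonals are called \emph{long}.

\begin{lemma}\label{lem:four}
  Let $i<j$.
  \begin{enumerate}
  \item\label{it:all} The six edges on $\pi_i\cup\pi_j$ are covered by
    four good stars with distinct centers.
  \item\label{it:reverse} If $\{i,j\}$ is not absorbing then $C_{ij}$
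    is also covered by two good stars centered at the two vertices
    of~$\pi_i$.
  \item\label{it:three} If $\{i,j\}$ is neither absorbing nor rigid
    then the six edges are covered by three good stars whose centers
    include both vertices of~$\pi_j$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  If $k[abl]$ is good then we add $a[b]$, $b[l]$, $l[a]$ to obtain
  \eqref{it:all}, and similarly if $l[abk]$ is good.  Now suppose that
  $\{i,j\}$ is not absorbing.  Then each of $k$ and $l$ has a bad corner
  in one of the triangles $akl$ and $bkl$.  Exchanging $a$ and $b$ if
  necessary, $akl$ is bad at $k$, and $bkl$ is bad at $l$.  The other
  corners of these two triangles are good.  For \eqref{it:all} take
  $k[ab]$, $l[ak]$, $b[l]$, $a[b]$, and for \eqref{it:reverse} take
  $a[kl]$, $b[kl]$.  If $\{i,j\}$ is not rigid then $a[bk]$ or $b[al]$
  is good.  In the first case add $k[bl]$ and $l[ab]$, and in the
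  second case add $l[ak]$ and $k[ab]$.
\end{proof}

\begin{lemma}\label{lem:six}
  For any three distinct indices $i,j,r$ one of the following holds:
  \begin{enumerate}
  \item\label{it:eight} the edges on $\pi_i\cup\pi_j\cup\pi_r$ are
    covered by eight good stars such that all six vertices are
    centers, or
  \item\label{it:triangles} $\{i,j\}$, $\{i,r\}$, and $\{j,r\}$ are
    rigid, and the six long edges form two disjoint triangles.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Suppose that one of the three pairs of indices is absorbing, say
  $\{i,j\}$ with $i<j$.  Then two good stars centered at the two
  vertices of $\pi_j$ cover $C_{ij}$ and the edge $\pi_j$.  We add two
  stars for $C_{jr}$ and the four stars on $\pi_i\cup\pi_r$ from
  Lemma~\ref{lem:four}\eqref{it:all}.

  Next suppose that none is absorbing and that one of them, say
  $\{i,j\}$ with $i<j$, is not rigid.  Take the three stars from
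  Lemma~\ref{lem:four}\eqref{it:three} and the single edge $\pi_r$.
  Using the standard stars or Lemma~\ref{lem:four}\eqref{it:reverse},
  cover $C_{ir}$ from the two vertices of $\pi_i$, and cover $C_{jr}$
  from the two vertices of~$\pi_r$.

  Finally, let all three be rigid.  The long edges form a perfect
  matching between any two of $\pi_i,\pi_j,\pi_r$.  So they form two
  triangles or a hexagon.  In the latter case we can write the three
  pairs as $\{t_m,t_m'\}$, with $m$ taken modulo $3$, such that the
  long edges are the edges $t_mt'_{m\pm1}$.  Each of the six stars
  \begin{equation*}
    t_m[t_m'\,t_{m+1}'] \qquad\text{and}\qquad t_m'[t_{m+1}'\,t_{m+1}]
  \end{equation*}
  consists of a short and a long edge on two of the pairs, and hence it
  is good.  They cover everything except for the triangle $t_0t_1t_2$,
  which has a good corner and thus needs only two stars.
\end{proof}

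\begin{proposition}\label{prop:classical}
  For $n\ge2$ we have $g(\rB_n)\le4\lfloor n^2/4\rfloor$.
\end{proposition}

\begin{proof}
  In the standard cover the vertices of $\pi_j$, for $j\ge2$, are the
  centers of the stars covering $C_{1j}$.  Replace the four stars on
  $\pi_1\cup\pi_2$ by those from Lemma~\ref{lem:four}\eqref{it:all}.
  Then each vertex is a center, and Lemma~\ref{lem:star} gives
  $g(P)\le n^2$.  This settles the case where $n$ is even.

  Let $n\ge3$ be odd.  If Lemma~\ref{lem:six}\eqref{it:eight} holds for
  some triple $1,j,r$ then we replace the nine standard stars on these
  three pairs by eight, and $g(P)\le n^2-1$ follows in the same way.
  Assume instead that Lemma~\ref{lem:six}\eqref{it:triangles} holds for
  all such triples.  Let $X$ consist of one vertex of $\pi_1$ and all
  vertices joined to it by a long edge.  Then $X$ contains exactly one
  vertex of each pair, and no long edge joins $X$ to its complement.
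  Since $|X|=n$ is odd, there is some $k\in X$ with $-k\notin X$.  The
  edge $\{k,-k\}$ is short, so it belongs to a bad corner.  This
  contradicts Lemma~\ref{lem:star}.
\end{proof}

As for polytropes, the rank can be replaced by the dimension.

\begin{corollary}
  An alcoved polytope of type $\rB_n$, $\rC_n$, or $\rD_n$ which has
  dimension $d\ge2$ is generated by at most $4\lfloor d^2/4\rfloor$
  points.
\end{corollary}

\begin{proof}
  The affine hull of $P$ is defined by equations $x_a+x_b=c(a,b)$.  So
  we can select $d$ coordinates such that, on $P$, each other
  coordinate is constant or agrees with a selected one up to sign and
  an additive constant.  The projection to the selected coordinates
  identifies $P$ with a $\rB_d$-alcoved polytope.  Up to an additive
  constant each root becomes a non-negative multiple of a root
  of~$\rB_d$.
\end{proof}

\section{Matchings in root fans}

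Fix a root fan with graph $\Gamma$, and let $\nu=\nu(\Gamma)$.  By
Lemma~\ref{lem:fan} it remains to show that $\nu$ is at least $12$,
$18$, $26$, $24$ in the types $\rF_4$, $\rE_6$, $\rE_7$, $\rE_8$,
respectively.  The Tutte--Berge formula \cite[\S3.1]{LovaszPlummer}
provides a set $S\subseteq\Phi$, of size $s$, such that
\begin{equation}\label{eq:TB}
  \nu=s+\sum_K\lfloor|K|/2\rfloor ,
\end{equation}
where $K$ ranges over the connected components of $\Gamma-S$.

\subsection{Type $\rF_4$}

\begin{lemma}\label{lem:acute}
  If $n\ge2$ then each root $\gamma$ has at least two neighbors $\beta$
  with $\ip\beta\gamma>0$.
\end{lemma}

\begin{proof}
  Let $\delta\ne\gamma$ be a root with $\ip\delta\gamma>0$.  Either
  $\delta$ is a neighbor as required, or one of the generators of the
  cone $\tau$ from Lemma~\ref{lem:exit} is.  Call this neighbor
  $\beta$.  Now repeat the argument with the root
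  $\delta=\lambda\gamma-\beta\ne\beta$, where
  $\lambda=2\ip\beta\gamma/\ip\gamma\gamma$.  This time $\beta$ cannot be
  a generator of $\tau$, since otherwise $\tau$ would contain
  $(\delta+t\gamma)+\beta=(\lambda+t)\gamma$.
\end{proof}

\begin{proposition}\label{prop:F4}
  In type $\rF_4$ we have $\nu\ge12$, and hence $g(\rF_4)\le36$.
\end{proposition}

\begin{proof}
  Assume that $\nu\le11$.  By \eqref{eq:TB} we have $s\le11$, and
  $\Gamma-S$ has at least $48+s-2\nu\ge26+s$ components.  The fan
  triangulates the $3$-sphere.  Let $f$ be the number of triangles with
  all vertices in~$S$.

  Each tetrahedron meets at most one component.  The tetrahedra meeting
  a given component form a non-empty proper subset of all tetrahedra.
  The boundary of this subset is a non-zero $2$-cycle modulo two, so it
  has at least four triangles, and all their vertices lie in $S$.  Each
  triangle arises from at most two components, whence $f\ge2(26+s)$.

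  For $\beta\in S$ let $d_\beta$ be the number of its neighbors in $S$,
  or $3$ if that number is smaller.  The link of $\beta$ is a
  $2$-sphere, and thus the triangles in $S$ through $\beta$ correspond
  to the edges of a planar graph with at most $d_\beta$ vertices.  There
  are at most $3d_\beta-6$ of them.  Therefore
  \begin{equation}\label{eq:F4}
    52+2s\le f\le\sum_{\beta\in S}(d_\beta-2) .
  \end{equation}
  For $s\le10$ the right hand side is at most $7s<52+2s$.  Hence
  $s=11$, and by \eqref{eq:TB} the graph $\Gamma-S$ has no edges.

  Let $n_\beta$ be the number of roots in $S$ which have a negative
  scalar product with $\beta\in S$.  None of them is adjacent to
  $\beta$.  If $-\beta\notin S$ then all neighbors of $-\beta$ lie in
  $S$, and $n_\beta\ge2$ by Lemma~\ref{lem:acute}.  If $-\beta\in S$
  then $n_\beta\ge1$, and $n_\beta+n_{-\beta}-2$ is the number of roots
  in $S\setminus\{\pm\beta\}$ not orthogonal to $\beta$.  So if $S$
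  contains $m$ pairs of opposite roots then $\sum n_\beta\ge22-2m$.  For
  $m=4$ this inequality is strict, because no root is orthogonal to
  four mutually orthogonal ones.  For $m=5$ two of the pairs are not
  orthogonal, and the sum is at least $16$.  In all cases
  $\sum n_\beta\ge15$.

  If each $\beta\in S$ has at least three neighbors in $S$ it follows
  that $\sum d_\beta\le110-15=95$.  Otherwise
  $\sum d_\beta\le3+10\cdot9=93$.  In both cases \eqref{eq:F4} yields
  $74\le73$, which is absurd.
\end{proof}

\subsection{Type E}

From now on $\Phi$ is $\rE_6$, $\rE_7$, or $\rE_8$.  Recall that
$\sum_{\gamma\in\Phi}\ip\gamma x^2=2h|x|^2$ for all $x\in V$.  For a root
$\gamma$ there are thus $2h-4$ roots $\delta$ with $\ip\gamma\delta=1$,
and they come in $h-2$ pairs $\{\delta,\gamma-\delta\}$.  Let
$N(\gamma)$ be the set of those among them which are adjacent to
$\gamma$.  The following lemma is the key to bounding its size from
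below.

\begin{lemma}\label{lem:key}
  Let $\gamma$ and $\delta$ be non-adjacent roots with
  $\ip\gamma\delta=1$.  Then there are at least three roots
  $\beta\in N(\gamma)$ with $\ip\beta\delta=1$.  If $\Phi=\rE_7$ and
  there are exactly three, then they are mutually orthogonal, and their
  sum is $\gamma+\delta$.
\end{lemma}

\begin{proof}
  Using Lemma~\ref{lem:exit} write
  $x:=\delta+t\gamma=\sum_\rho m_\rho\rho$, where $\rho$ ranges over the
  generators of $\tau$, and all $m_\rho$ are positive.  Each generator
  satisfies $\ip\gamma\rho\in\{0,1\}$ and $\rho\ne\pm\delta$, as well as
  $\ip x\rho\ge2m_\rho>0$.  If $\ip\gamma\rho=1$ and $\ip\delta\rho=-1$
  then $\rho=\gamma-\delta$, and $\tau$ would contain
  $x+\rho=(1+t)\gamma$.  So the generators fall into three classes:
  \begin{equation*}
    \begin{array}{c|ccc}
      & \ip\gamma\rho & \ip\delta\rho & \ip x\rho\\ \hline
      A & 1 & 1 & 1+t\\
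      B & 1 & 0 & t\\
      C & 0 & 1 & 1
    \end{array}
  \end{equation*}
  Let $a,b,c$ be the sums of the coefficients $m_\rho$ over $A,B,C$.
  Taking scalar products with $\gamma$ and $\delta$ gives
  \begin{equation}\label{eq:abc}
    a+b=1+2t \qquad\text{and}\qquad a+c=2+t .
  \end{equation}
  If a non-empty class contains no two orthogonal roots then $\ip x\rho$,
  for $\rho$ in that class, is strictly larger than the coefficient sum
  of the class.  Hence a class contains two orthogonal roots whenever
  its coefficient sum is at least its entry in the last column.

  We claim that $a>1+t$.  Assume the contrary.  Then $b\ge t$ and
  $c\ge1$, and there are orthogonal roots $\rho,\rho'\in B$ and
  orthogonal roots $\sigma,\sigma'\in C$.  The vectors
  $y=2\gamma-\rho-\rho'$ and $y'=2\delta-\sigma-\sigma'$ both have
  squared length $4$, and
  \begin{equation*}
    \ip y{y'}=4+\ip{\rho+\rho'}{\sigma+\sigma'}\ge4 .
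  \end{equation*}
  Thus $y=y'$.  The first expression for this vector shows that
  $\ip y\cdot$ is at most $0$ on $C$ and at most $2$ on $A$.  The second
  shows that it is at most $0$ on $B$.  Consequently,
  \begin{equation*}
    2+2t=\ip yx\le2a\le2+2t .
  \end{equation*}
  It follows that $a=1+t$ and that all roots in $A$ are orthogonal to
  $\rho$ and $\rho'$.  Since $a=1+t$ there are orthogonal roots
  $\beta,\beta'\in A$.  Now $2\gamma-\beta-\beta'-\rho-\rho'$ has squared
  length $8-16+8=0$.  This means $\gamma\in\tau$, a contradiction, and
  the claim is proved.  As $2m_\beta\le1+t$ for each $\beta\in A$, we
  obtain $|A|\ge3$.

  Let $\Phi=\rE_7$.  The roots orthogonal to $\gamma$ and $\delta$ form
  a system of type $\rA_5$.  By the standard decomposition of $\rE_7$
  with respect to $\rA_2+\rA_5$, in suitable coordinates the roots
  $\beta$ with $\ip\beta\gamma=\ip\beta\delta=1$ are the $15$ vectors
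  \begin{equation*}
    \beta_J=\tfrac13(\gamma+\delta)+\omega_J , \qquad
    J\subset\{1,\dots,6\} ,\ |J|=2 .
  \end{equation*}
  They satisfy $\ip{\beta_J}{\beta_{J'}}=|J\cap J'|$.  The roots in $B$
  have the form $\gamma-\beta_J$, and those in $C$ have the form
  $\delta-\beta_J$.  The projection of $x$ to the span of $\rA_5$ is
  zero.  The $i$-th coordinate of $\omega_J$ is $2/3$ for $i\in J$ and
  $-1/3$ otherwise.  With \eqref{eq:abc} this gives
  \begin{equation*}
    \sum_{\beta_J\in A,\ i\in J}m_{\beta_J}\ \ge\ \frac{a-b-c}3=a-1-t>0
    \qquad\text{for } i=1,\dots,6 .
  \end{equation*}
  So the sets $J$ with $\beta_J\in A$ cover $\{1,\dots,6\}$.  If there
  are only three of them they form a partition, and the second
  assertion follows.
\end{proof}

\begin{lemma}\label{lem:degree}
  Each root $\gamma$ satisfies $|N(\gamma)|\ge\kappa$, where $\kappa=6$
  for $\rE_6$ and $\rE_8$, and $\kappa=7$ for~$\rE_7$.
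\end{lemma}

\begin{proof}
  Suppose that $|N(\gamma)|\le6$.  As $h-2\ge10$, some pair
  $\{\delta,\gamma-\delta\}$ is disjoint from $N(\gamma)$.  No root in
  $N(\gamma)$ has scalar product one with both $\delta$ and
  $\gamma-\delta$.  By Lemma~\ref{lem:key} we get $|N(\gamma)|=6$, and
  each of the two accounts for exactly three elements.

  In type $\rE_7$ this applies to at least $16-6=10$ pairs, that is, to
  $20$ roots $\delta$.  Each of them yields an orthogonal triple in
  $N(\gamma)$ with sum $\gamma+\delta$, so these triples are distinct.
  Since $\binom63=20$, the six roots in $N(\gamma)$ are mutually
  orthogonal.  But then Bessel's inequality gives $|\gamma|^2\ge3$.
\end{proof}

For an arbitrary set $S\subseteq\Phi$ of size $s$ and a root $\gamma$ let
$k(\gamma)$ be the number of $\beta\in S$ with $\ip\beta\gamma=1$.  We
define a vector, a symmetric operator of trace $2s$, and a polynomial by
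\begin{equation*}
  v:=\sum_{\beta\in S}\beta ,\qquad Qx:=\sum_{\beta\in S}\ip\beta x\beta ,\qquad
  p(x):=\frac{\ip x{Qx}+\ip vx}2=\sum_{\beta\in S}\frac{\ip\beta x^2+\ip\beta x}2 .
\end{equation*}
With $\chi$ the characteristic function of $S$, we have
\begin{equation}\label{eq:p}
  p(\gamma)=k(\gamma)+3\chi(\gamma)+\chi(-\gamma) ,\qquad
  \sum_{\gamma\in\Phi}p(\gamma)=2hs ,\qquad
  \sum_{\gamma\in S}p(\gamma)=\frac{\tr Q^2+|v|^2}2 .
\end{equation}
The familiar estimate $\tr Q^2\ge(\tr Q)^2/n$, also known as the Welch
bound, now yields
\begin{equation}\label{eq:cut}
  \sum_{\gamma\notin S}k(\gamma)\le2hs-\frac{2s^2}n=\frac2n\,s\,(|\Phi|-s) .
\end{equation}

\begin{proposition}\label{prop:E}
  In the types $\rE_6$, $\rE_7$, $\rE_8$ we have $\nu\ge18$,
  $\nu\ge26$, $\nu\ge24$, respectively.  Hence $g(\rE_6)\le54$,
  $g(\rE_7)\le100$, and $g(\rE_8)\le216$.
\end{proposition}

\begin{proof}
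  Choose $S$ as in \eqref{eq:TB}.  The components of $\Gamma-S$ with
  more than one vertex have at most $3(\nu-s)$ vertices altogether.
  Each isolated vertex $\gamma$ of $\Gamma-S$ satisfies
  $N(\gamma)\subseteq S$, and thus $k(\gamma)\ge\kappa$.  From
  \eqref{eq:cut} we infer
  \begin{equation*}
    \kappa\,(|\Phi|-3\nu+2s)\le\frac2n\,s\,(|\Phi|-s) .
  \end{equation*}
  If the claim fails then this implies
  \begin{align*}
    s^2-36s+378&\le0 \quad\text{and}\quad s\le17 &&\text{for }\rE_6 ,\\
    2s^2-154s+2499&\le0 \quad\text{and}\quad s\le25 &&\text{for }\rE_7 ,\\
    s^2-192s+4104&\le0 \quad\text{and}\quad s\le23 &&\text{for }\rE_8 .
  \end{align*}
  The first polynomial has no real zero.  The other two are decreasing
  for $s\le23$, and at $s=23$ they take the values $15$ and $217$.  This
  leaves type $\rE_7$ with $s\in\{24,25\}$ and $\nu\le25$.

  If $s=24$ then $\Gamma-S$ has at most three edges by \eqref{eq:TB}.
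  So the left hand side of \eqref{eq:cut} is at least
  $7\cdot102-6=708$, while the right hand side is less than $700$.  If
  $s=25$ then $\Gamma-S$ has no edges, and $k(\gamma)\ge7$ for all
  $\gamma\notin S$.  This is ruled out by Proposition~\ref{prop:25}
  below.
\end{proof}

\section{Quadratic forms on the root lattice of type $\rE_7$}

The statement which is still missing concerns only the root system
$\Phi=\rE_7$.  We use three standard facts about it.  A \emph{line} is
one of the $63$ pairs $\{\pm\gamma\}$ of roots.

First, the basic invariants of the Weyl group have degrees
$2,6,8,\dots$, so $\sum_\gamma\ip\gamma x^4$ is a multiple of $|x|^4$.
Evaluating at a root shows that the factor is $24$.  By polarization
each symmetric operator $R$ satisfies
\begin{equation}\label{eq:design}
  \sum_{\gamma\in\Phi}\ip\gamma{R\gamma}^2=8\bigl((\tr R)^2+2\tr R^2\bigr) .
\end{equation}

Second, the root lattice $L$ has index two in its dual $L^*$, whose
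non-zero vectors have squared length at least $3/2$.  Hence
$\bar L:=L/2L^*$ is isomorphic to $\FF_2^6$, the lines correspond
bijectively to its non-zero elements, and the scalar product induces a
non-degenerate alternating form on~$\bar L$.

Third, any two orthogonal roots $\alpha_1,\alpha_2$ extend to a
subsystem $3\rA_1+\rD_4$ with $3\rA_1=\{\pm\alpha_1,\pm\alpha_2,\pm\alpha_3\}$.
Let $V_1$ and $V_0$ be the spans of $3\rA_1$ and $\rD_4$.  The remaining
$96$ roots are
\begin{equation}\label{eq:blocks}
  x+\tfrac12(\pm\alpha_i\pm\alpha_j) \qquad\text{with } \pm x\in X_l
  \text{ and } \{i,j,l\}=\{1,2,3\} .
\end{equation}
Here $X_1,X_2,X_3$ are orthonormal bases of $V_0$, and vectors from
different bases have scalar product~$\pm\frac12$.

\begin{proposition}\label{prop:25}
  There is no set $S$ of $25$ roots of $\rE_7$ such that
  $k(\gamma)\ge7$ for all roots $\gamma\notin S$.
\end{proposition}

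\begin{proof}
  Assume that $S$ is such a set.  Let $R:=Q-7\,\id$, which has trace
  one, and let
  \begin{equation*}
    q(x):=p(x)-\tfrac72|x|^2=\tfrac12\bigl(\ip x{Rx}+\ip vx\bigr) .
  \end{equation*}
  On the roots $q=p-7$ takes integer values.  By \eqref{eq:p} we have
  $q(\gamma)\ge\chi(-\gamma)$ for $\gamma\notin S$, and
  \begin{equation*}
    \sum_{\gamma\in\Phi}q(\gamma)=18 ,\qquad
    \Delta:=\sum_{\gamma\in S}q(\gamma)=\frac{\tr R^2+7+|v|^2}2 .
  \end{equation*}
  In particular, $\Delta\ge4$.  Let $Z_i$ be the set of lines with
  exactly $i$ roots in $S$.  Then $u:=|Z_1|$ is odd, and
  $|Z_1\cup Z_2|=(25+u)/2$.  On the roots of the lines in $Z_0$ the
  function $q$ is non-negative, and its sum is at most $18-\Delta-u$.

  \emph{Step 1: The vector $v$ vanishes.}  The number of lines on which
  $q$ is not identically zero is at most $(25+u)/2+18-\Delta-u\le26$.
  Since $\ip v\gamma=q(\gamma)-q(-\gamma)$, at least $74$ roots are
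  orthogonal to $v$.  A simply laced root system of rank at most six has
  at most $72$ roots, whence $v=0$.

  So $q$ is a quadratic form, and it has a well-defined value on each
  line.  This value is non-negative on $Z_0$ and positive on $Z_1$.  The
  number of lines with $q\ne0$ is at most
  \begin{equation}\label{eq:support}
    \frac{25+u}2+\frac{18-\Delta-u}2=\frac{43-\Delta}2<20 .
  \end{equation}

  \emph{Step 2: Reduction modulo two.}  The form
  $p(x)=\frac12\sum_{\beta\in S}\ip\beta x^2$ is integral on $L$, and
  $p(x+2y)-p(x)$ is even for $x\in L$ and $y\in L^*$.  Hence $p$ induces
  a quadratic form $\bar p\colon\bar L\to\FF_2$.  Opposite roots cancel
  in its polar form, which therefore is
  \begin{equation}\label{eq:polar}
    b(x,y)=\sum_{\{\pm\beta\}\in Z_1}\ip\beta x\ip\beta y \bmod 2 .
  \end{equation}
  The non-zero zeros of $\bar p$ are the lines on which $q$ is odd, so
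  $\bar p$ has at most $20$ zeros by \eqref{eq:support}.  A quadratic
  form on $\FF_2^6$ whose polar form has rank $2r$ has $32$ or
  $32\pm2^{5-r}$ zeros; see \cite[Chapter~15]{MacWilliamsSloane}.  It
  follows that $r=1$, that $\bar p$ is equivalent to
  $\xi_1^2+\xi_1\xi_2+\xi_2^2$, and that its $16$ zeros form the radical
  $U$ of $b$.  Thus $q$ is odd precisely on the $15$ lines in~$U$.

  Let $e$ be the number of lines outside $U$ with $q\ne0$.  By
  \eqref{eq:design} the sum of $q^2$ over all lines equals
  $1+2\tr R^2=4\Delta-13$.  This sum is at least $15+4e$, and so
  $\Delta\ge7+e$.  Now \eqref{eq:support} gives $15+e\le18-e/2$, that is,
  \begin{equation*}
    e\le2 .
  \end{equation*}

  Choose roots $\alpha_1,\alpha_2$ such that $U$ is defined by the
  conditions that $\ip{\alpha_1}x$ and $\ip{\alpha_2}x$ are even.
  Suppose that $\ip{\alpha_1}{\alpha_2}$ is odd.  Then these two roots
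  span a complement of $U$ in $\bar L$.  Hence
  $b(\alpha_1,\alpha_2)=1$, while
  $b(\alpha_1,\alpha_1)=b(\alpha_2,\alpha_2)=0$.  By \eqref{eq:polar} the
  pair $(\ip\beta{\alpha_1},\ip\beta{\alpha_2})$ takes each of the three
  non-zero values modulo two an odd number of times on $Z_1$.  As $q>0$
  on $Z_1$ this implies $e\ge3$.  So $\alpha_1$ and $\alpha_2$ are
  orthogonal.  The lines in $U$ are then those of $3\rA_1+\rD_4$, and
  the other lines are given by \eqref{eq:blocks}.

  \emph{Step 3: Determining $q$.}  The $48$ lines outside $U$ fall into
  twelve \emph{blocks} of four, one for each
  $x\in X_1\cup X_2\cup X_3$.  For $x\in X_l$ and signs
  $\varepsilon,\varepsilon'$ we have
  \begin{equation*}
    q\Bigl(x+\frac{\varepsilon\alpha_i+\varepsilon'\alpha_j}2\Bigr)
    =q(x)+\frac{q(\alpha_i)+q(\alpha_j)}4
    +\frac\varepsilon2\ip x{R\alpha_i}+\frac{\varepsilon'}2\ip x{R\alpha_j}
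    +\frac{\varepsilon\varepsilon'}4\ip{\alpha_i}{R\alpha_j} .
  \end{equation*}
  On all but at most two blocks this expression vanishes for all signs,
  and then so does each of its coefficients.  It follows that
  $\ip{\alpha_i}{R\alpha_j}=0$ for all $i\ne j$.  Moreover, the linear
  form $\ip\cdot{R\alpha_i}$ vanishes on at least six of the eight
  vectors in $X_j\cup X_l$.  Three of these belong to the same basis,
  say to $X_j$.  So on $V_0$ the form is a multiple of the scalar product
  with the fourth vector of $X_j$.  Since it also vanishes on a vector of
  $X_l$, it is zero on $V_0$.  Hence $q$ is constant on each block.  As
  $e<4$, it vanishes on all lines outside~$U$.

  We obtain $q(x)=-(q(\alpha_i)+q(\alpha_j))/4$ for $x\in X_l$.  Computed
  in the basis $X_l$, the trace of $R$ on $V_0$ is
  $-2(q(\alpha_i)+q(\alpha_j))$.  This does not depend on $l$, so the
  three numbers $q(\alpha_i)$ have a common value $z$.  Then $R$ acts on
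  $V_1$ as multiplication by $z$, and $1=\tr R=-4z+3z$.  Thus $z=-1$,
  and $Q$ acts on $V_1$ as multiplication by~$6$.

  \emph{Step 4: The contradiction.}  Since $q(\alpha_i)<0$, the six roots
  $\pm\alpha_i$ belong to $S$.  For $y\in V_1$ they contribute $4|y|^2$
  to $\ip y{Qy}=6|y|^2$, and the roots in $V_0$ contribute nothing.  All
  other roots of $S$ lie outside $U$.  They satisfy $q=0$, and hence
  their lines belong to $Z_2$.  Choose one root from each of these lines,
  and let $y_1,\dots,y_m$ be their projections to $V_1$.  These are unit
  vectors of the form $\frac12(\pm\alpha_i\pm\alpha_j)$, and
  \begin{equation*}
    \ip{y_1}y^2+\dots+\ip{y_m}y^2=|y|^2 \qquad\text{for all } y\in V_1 .
  \end{equation*}
  Therefore they form an orthonormal basis of $V_1$.  However, two
  vectors of this form can be orthogonal only if they involve the same
  pair $\{i,j\}$.  So the basis lies in a plane, although $\dim V_1=3$.
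\end{proof}

This completes the proof of Proposition~\ref{prop:E} and hence of
Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{BorelSiebenthal}
A.~Borel and J.~de Siebenthal, \emph{Les sous-groupes ferm\'es de rang
maximum des groupes de Lie clos}, Comment. Math. Helv. \textbf{23}
(1949), 200--221.

\bibitem{Bourbaki}
N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6},
Springer, Berlin, 2002.

\bibitem{DevelinSturmfels}
M.~Develin and B.~Sturmfels, \emph{Tropical convexity}, Doc. Math.
\textbf{9} (2004), 1--27.

\bibitem{ErdosGoodmanPosa}
P.~Erd\H{o}s, A.~W. Goodman, and L.~P\'osa, \emph{The representation of
a graph by set intersections}, Canad. J. Math. \textbf{18} (1966),
106--112.

\bibitem{JoswigKulas}
M.~Joswig and K.~Kulas, \emph{Tropical and ordinary convexity combined},
Adv. Geom. \textbf{10} (2010), 333--352; arXiv:0801.4835.

\bibitem{LamPostnikov1}
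T.~Lam and A.~Postnikov, \emph{Alcoved polytopes I}, Discrete Comput.
Geom. \textbf{38} (2007), 453--478.

\bibitem{LamPostnikov2}
T.~Lam and A.~Postnikov, \emph{Alcoved polytopes II}, Lie groups,
geometry, and representation theory, Progr. Math., vol.~326,
Birkh\"auser, 2018, pp.~253--272.

\bibitem{LovaszPlummer}
L.~Lov\'asz and M.~D. Plummer, \emph{Matching theory}, North-Holland,
Amsterdam, 1986.

\bibitem{MacWilliamsSloane}
F.~J. MacWilliams and N.~J.~A. Sloane, \emph{The theory of
error-correcting codes}, North-Holland, Amsterdam, 1977.

\bibitem{Mine}
A.~Min\'e, \emph{The octagon abstract domain}, Higher-Order Symb.
Comput. \textbf{19} (2006), 31--100.

\bibitem{WernerYu}
A.~Werner and J.~Yu, \emph{Symmetric alcoved polytopes}, Electron. J.
Combin. \textbf{21} (2014), no.~1, Paper 1.20; arXiv:1201.4378.

\end{thebibliography}

\end{document}
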